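\documentclass[a4paper,12pt]{article}
\usepackage[top=3.1cm,bottom=2.6cm,left=2.6cm,right=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Pb}{\mathbb{P}}

\title{An El-Zahar Type Theorem for Graphs\\ of Maximum Degree Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every $\eta>0$ and all sufficiently large $n$ the following holds. Let $F$ be an $n$-vertex graph of maximum degree at most three, and let $r$ be the number of copies of $K_4$ in $F$. Then every $n$-vertex graph with minimum degree at least $(2n+r)/3+\eta n$ contains $F$. The bound is asymptotically tight for every $r$. In particular, minimum degree $(2/3+o(1))n$ forces every connected cubic graph on $n$ vertices, expanders included, whereas the Bollob\'as--Eldridge--Catlin bound is $3n/4$. This is the analogue of El-Zahar's conjecture for maximum degree three, with copies of $K_4$ in the role of odd cycles. The proof combines the regularity lemma with a random homomorphism that maps every vertex to a uniformly distributed cluster.
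\end{abstract}

\textbf{Keywords}: spanning subgraphs, minimum degree, cubic graphs, graph packing, regularity lemma

\section{Introduction}
Dirac's theorem \cite{Dirac} of 1952 gives a Hamilton cycle in every graph with $n\ge3$ vertices and minimum degree at least $n/2$. A central aim of extremal graph theory is to find the corresponding degree for other spanning subgraphs. Corr\'adi and Hajnal \cite{CH} showed that $2n/3$ suffices for a partition into triangles when $3\mid n$. Hajnal and Szemer\'edi \cite{HS} showed that $(1-1/t)n$ suffices for a partition into copies of $K_t$ when $t\mid n$. By a theorem of Aigner and Brandt \cite{AB}, minimum degree $(2n-1)/3$ forces every $n$-vertex graph of maximum degree two. El-Zahar predicted how the required degree moves between $n/2$ and $2n/3$.

\begin{conjecture}[\cite{EZ}, El-Zahar's conjecture]\label{conj:EZ}
Let $F$ be a union of vertex-disjoint cycles with $n$ vertices in total, and let $q$ of these cycles be odd. Then every $n$-vertex graph with minimum degree at least $(n+q)/2$ contains $F$.
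\end{conjecture}

Abbasi \cite{Ab1} proved the conjecture for large $n$. Cheng, Rao, Wang and Zhao \cite{CRWZ} obtained an asymptotic analogue for loose cycles in $3$-graphs, where the codegree threshold is $(n+2q)/4+o(n)$. In both statements the threshold is a base value plus a fixed amount for each component of one exceptional kind. Here we ask whether such a formula survives when the maximum degree of $F$ is raised.

For larger maximum degree, the counterpart of the Aigner--Brandt theorem is the conjecture of Bollob\'as and Eldridge \cite{BE} and Catlin \cite{Cat}. It states that minimum degree $(\Delta n-1)/(\Delta+1)$ forces every $n$-vertex graph of maximum degree $\Delta$. The first case beyond $\Delta=2$ was settled by Csaba, Shokoufandeh and Szemer\'edi.

\begin{theorem}[\cite{CSS}]\label{thm:CSS}
For sufficiently large $n$, every $n$-vertex graph with minimum degree at least $(3n-1)/4$ contains every $n$-vertex graph of maximum degree at most three.
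\end{theorem}

Kim and Liu \cite{KL} and, independently, Lin and Yang \cite{LY} recently proved the conjecture for every fixed $\Delta$ and large $n$. These bounds are tight because of disjoint copies of $K_{\Delta+1}$, and they do not improve when $F$ has few such cliques. For bipartite $F$ and $\Delta\ge3$, Csaba \cite{Cs} lowered the bound by a factor $1-\beta$, for some $\beta=\beta(\Delta)>0$. A sharp improvement is available when $F$ has small bandwidth, by the theorem of B\"ottcher, Schacht and Taraz. We quote it for three colours.

\begin{theorem}[\cite{BST}]\label{thm:BST}
For all $\Delta$ and $\eta>0$ there is $\beta>0$ such that the following holds for large $n$. Every $n$-vertex graph with minimum degree at least $(2/3+\eta)n$ contains every $3$-colourable $n$-vertex graph with maximum degree at most $\Delta$ and bandwidth at most $\beta n$.
\end{theorem}

In general the bandwidth theorem fails without its bandwidth assumption, even for bipartite graphs \cite{Ab2}. Almost all cubic graphs are expanders, so Theorem \ref{thm:BST} does not apply to them. We show that for maximum degree three no such assumption is needed, and that an El-Zahar type formula holds.

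\begin{theorem}[Main result]\label{thm:main}
For every $\eta>0$ there is $n_0$ such that the following holds for all $n\ge n_0$. Let $F$ be an $n$-vertex graph with $\Delta(F)\le3$, and let $r$ be the number of copies of $K_4$ in $F$. If $G$ is an $n$-vertex graph with
\[
\delta(G)\ge\frac{2n+r}{3}+\eta n,
\]
then $G$ contains $F$ as a spanning subgraph.
\end{theorem}

Every copy of $K_4$ in $F$ is a component, so $r\le n/4$, and Theorem \ref{thm:main} contains the asymptotic form of Theorem \ref{thm:CSS}. At the other end, $r=0$, it lowers the degree needed for all connected cubic graphs from $3n/4$ to $(2/3+o(1))n$. This case is a spanning version of Brooks' theorem \cite{Br} for maximum degree three. In the language of packing, a $K_4$-free graph of maximum degree three packs with every graph of the same order and maximum degree at most $(1/3-o(1))n$. The next proposition shows that the bound is asymptotically tight for every $r$.

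\begin{proposition}\label{prop:extremal}
Let $n\ge\max\{4r,2\}$. There are $n$-vertex graphs $F$ and $G$ such that $\Delta(F)\le3$, $F$ has exactly $r$ copies of $K_4$, $\delta(G)>(2n+r)/3-2$, and $G$ does not contain $F$.
\end{proposition}

\begin{proof}
Let $F$ consist of $r$ copies of $K_4$ and $t=\lceil(n-4r)/3\rceil$ cliques of order at most three, all disjoint. Obtain $G$ from $K_n$ by deleting the edges inside a set of $r+t+1$ vertices. Then $\delta(G)=n-r-t-1\ge(2n+r)/3-5/3$. Since $F$ has no independent set of size $r+t+1$, it is not contained in $G$.
\end{proof}

The same $G$ works after edges are added between the triangles of $F$. Hence $2/3$ is also the correct constant for connected cubic graphs, and for cubic expanders: take any cubic expander and replace each vertex by a triangle.

Section \ref{sec:prelim} contains notation, probabilistic tools and a decomposition of $F$. In Section \ref{sec:reg} we recall the regularity lemma and prove our two main lemmas. Section \ref{sec:proof} proves Theorem \ref{thm:main}, and Section \ref{sec:concl} lists open problems.

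\medskip
\textbf{Proof sketch of the main theorem.}
In Appendix \ref{app} we remove $r$ copies of $K_4$ from $G$ so that the rest has relative minimum degree above $2/3$. This reduces the theorem to the case $r=0$, which we prove in three steps.

\textbf{Step 1:} We map almost all of $F$ homomorphically into the reduced graph of $G$, using all clusters equally. An expander cannot be cut into small pieces, so a tiling of the reduced graph does not suffice. Instead we repeatedly peel long induced paths from $F$ until only small components remain, and then rebuild $F$ in reverse order. When a path is put back, each of its inner vertices has at most one neighbour already mapped. If that neighbour was sent to $x$, we choose the image of the new vertex from row $x$ of a doubly stochastic matrix. Thus every image is uniformly distributed, however the earlier images are correlated. The main difficulty is to find a matrix any two rows of which can be coupled along edges, as adjacent vertices of a path require.

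\textbf{Step 2:} A random greedy algorithm turns the homomorphism into an embedding of almost all of $F$ that contains many absorbers.

\textbf{Step 3:} Each remaining vertex is inserted by switching it with an absorber.

Steps 2 and 3 use known ideas. The random greedy algorithm goes back to the blow-up lemma of Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS}. The absorbing method is due to R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, and our switching resembles that of B\"ottcher, Montgomery, Parczyk and Person \cite{BMPP}. Random walks with doubly stochastic transition matrices were used for Hamilton cycles by Cuckler and Kahn \cite{CK}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Definitions and notations}
We write $[k]=\{1,\dots,k\}$. The neighbourhood of a vertex $u$ in a graph $F$ is $N_F(u)$, and $N_F[u]=N_F(u)\cup\{u\}$. For a vertex set $U$, let $N_F[U]=\bigcup_{u\in U}N_F[u]$. A graph is \emph{subcubic} if its maximum degree is at most three. A \emph{homomorphism} maps adjacent vertices to adjacent vertices, and an \emph{embedding} is an injective homomorphism. For a function $p$ on $[k]$ and a matrix $P$, we put $p(S)=\sum_{y\in S}p(y)$ and $P(x,S)=\sum_{y\in S}P(x,y)$. The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$. We ignore rounding where it has no effect.

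\begin{definition}
A \emph{hole} in a graph $R$ is a pair $(S,S')$ of nonempty vertex sets such that no vertex of $S$ is adjacent to a vertex of $S'$. The two sets may intersect.
\end{definition}

\subsection{Basic probabilistic estimates}
We use the following forms of Chebyshev's inequality, Chernoff's inequality and the union bound.

\begin{fact}\label{fact:prob}
Let $X=X_1+\dots+X_N$ be a sum of indicator variables.
\begin{enumerate}[$(i)$]
\item If each $X_i$ is independent of $X_j$ for all but at most $K$ indices $j$, then $\Pb(|X-\mathbb EX|\ge t)\le KN/t^2$.
\item If $\Pb(X_i=1\mid X_1,\dots,X_{i-1})\ge p$ for all $i$, then $\Pb(X\le pN/2)\le e^{-pN/8}$.
\item If $\Pb(X_i=1\mid X_1,\dots,X_{i-1})\le p\le1$ for all $i$, then $\Pb(X\ge t)\le2^Np^t$.
\end{enumerate}
\end{fact}

The next fact is the max-flow min-cut theorem for a bipartite network.

\begin{fact}\label{fact:flow}
Let $q,q'$ be nonnegative functions on $[k]$ with the same total $M$, and let $c:[k]^2\to[0,\infty]$. Suppose that
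\[
\sum_{x\in X,\,y\in Y}c(x,y)\ge q(X)+q'(Y)-M\qquad\text{for all }X,Y\subseteq[k].
\]
Then there is a matrix $f$ with $0\le f\le c$, row sums $q$ and column sums $q'$.
\end{fact}

\begin{lemma}\label{lem:couple}
Let $R$ be a graph on $[k]$, let $p,p'$ be probability distributions on $[k]$, and let $0<\rho<1$. Suppose that $p(S)+p'(S')\le1-\rho$ for every hole $(S,S')$. Then there is a distribution $\pi$ on ordered pairs of adjacent vertices, with marginals $p$ and $p'$, such that $\pi(y,y')\ge\rho\,p(y)p'(y')$ whenever $yy'\in E(R)$.
\end{lemma}

\begin{proof}
Let $\pi_0(y,y')=\rho\,p(y)p'(y')$ on adjacent pairs, and let $\pi_0=0$ elsewhere. Subtract the two marginals of $\pi_0$ from $p$ and $p'$. This leaves nonnegative functions $q\le p$ and $q'\le p'$ with a common total $M\ge1-\rho$. Let $c=\infty$ on adjacent pairs and $c=0$ elsewhere. The condition of Fact \ref{fact:flow} is trivial unless $(X,Y)$ is a hole, and then it follows from our assumption. Take $\pi=\pi_0+f$.
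\end{proof}

\subsection{Peeling paths from a subcubic graph}
\begin{definition}
A \emph{$C$-layering} of a graph $F$ is a partition $V(F)=A_0\cup\dots\cup A_C$ into possibly empty \emph{layers} such that:
\begin{enumerate}[$(i)$]
\item for every $j$, each component of $F[A_j]$ has at most $C$ vertices;
\item for $j\ge1$, each component of $F[A_j]$ is a path, and each vertex of $A_j$ has at most one neighbour in $A_0\cup\dots\cup A_{j-1}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:peel}
For every $\zeta>0$ there is $C$ such that every $n$-vertex subcubic graph $F$ has a set $Z_0$ of at most $\zeta n$ vertices for which $F-Z_0$ has a $C$-layering.
\end{lemma}

\begin{proof}
Let $L=\lceil4/\zeta\rceil+2$, and choose $D$ with $(1-3^{-2L})^D\le\zeta/2$. Call a component \emph{large} if it has more than $3^L$ vertices. Each vertex of a large component has another vertex at distance $L-1$, so it starts an induced path on $L$ vertices.

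We delete vertices in $D$ rounds. In each round, choose a maximal set of vertices that lie in large components of the current graph and have pairwise distance at least $2L$ in it. Take an induced path on $L$ vertices starting at each chosen vertex. These paths are disjoint and no edge joins two of them. Delete them all. By maximality, this removes at least a $3^{-2L}$ fraction of the vertices in large components.

After $D$ rounds at most $\zeta n/2$ vertices lie in large components. Let $Z_0$ consist of these vertices and the ends of all deleted paths. Then $|Z_0|\le\zeta n/2+2n/L\le\zeta n$. Let $A_0$ be the union of the remaining components, and let $A_j$ consist of the inner vertices of the paths deleted in round $D+1-j$. An inner vertex has two neighbours on its own path, so at most one of its neighbours survives that round. Thus we obtain a $C$-layering with $C=\max\{D,3^L\}$.
\end{proof}

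\section{The regularity method and a random homomorphism lemma}\label{sec:reg}
\subsection{Regularity method}
A pair $(A,B)$ of disjoint vertex sets is \emph{$\varepsilon$-regular} if its density differs by less than $\varepsilon$ from the density of $(A',B')$ whenever $A'\subseteq A$, $B'\subseteq B$, $|A'|\ge\varepsilon|A|$ and $|B'|\ge\varepsilon|B|$. We use the following standard consequence of the degree form of Szemer\'edi's regularity lemma \cite[Theorem 1.10]{KS}.

\begin{lemma}[Regularity lemma]\label{lem:reg}
For all $\varepsilon,d>0$ there is $k_1$ such that the following holds for large $n$. If $G$ has $n$ vertices and $\delta(G)\ge\alpha n$, then there are a spanning subgraph $G'$ of $G$, a partition $V(G)=V_0\cup V_1\cup\dots\cup V_k$ with $k\le k_1$, and a graph $R$ on $[k]$ such that:
\begin{enumerate}[$(i)$]
\item $|V_0|\le\varepsilon n$ and $|V_1|=\dots=|V_k|=:m$;
\item $\delta(R)\ge(\alpha-d-2\varepsilon)k$;
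\item if $ij\in E(R)$, then $(V_i,V_j)$ is $\varepsilon$-regular in $G'$ with density at least $d$.
\end{enumerate}
\end{lemma}

The definition of regularity immediately gives the following.

\begin{fact}\label{fact:typical}
In Lemma \ref{lem:reg}, suppose that $\varepsilon\le d/2$, that $ij\in E(R)$, and that $Y\subseteq V_j$ has size at least $\varepsilon m$. Then all but at most $\varepsilon m$ vertices of $V_i$ have at least $d|Y|/2$ neighbours in $Y$ in $G'$.
\end{fact}

\subsection{A doubly stochastic matrix}
The next lemma is the core of the paper. If $R$ were regular, the transition matrix of the simple random walk would satisfy it. However, a graph of minimum degree $(2/3+\eta)k$ need not have any spanning regular subgraph of degree $2k/3$. We therefore allow larger entries in those columns that lie in no nearly extremal hole.

\begin{lemma}[Key lemma]\label{lem:key}
Let $0<\eta<1/3$, and let $R$ be a graph on $[k]$ with $\delta(R)\ge(2/3+\eta)k$. There is a doubly stochastic $k\times k$ matrix $P$ such that:
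\begin{enumerate}[$(i)$]
\item $P(x,y)\ge\eta/(12k)$ if $xy\in E(R)$, and $P(x,y)=0$ otherwise;
\item $P(x,S)+P(x',S')\le1-\eta/2$ for all $x,x'\in[k]$ and every hole $(S,S')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mu(S)=3|S|/k$, so that $\mu([k])=3$. All integrals below are finite sums with respect to $\mu$. Let $h(x,y)=\eta$ if $xy\in E(R)$, and let $h(x,y)=1$ otherwise, including when $x=y$. Write
\[
h_X(y)=\int_Xh(x,y)\,d\mu(x),\qquad h(X,Y)=\int_Yh_X\,d\mu.
\]
The function $h$ is symmetric, and the degree condition gives
\begin{equation}\label{eq:deg}
h_{[k]}(y)\le(1-3\eta)+3\eta=1\qquad\text{for every }y.
\end{equation}
If $(S,S')$ is a hole, then $h=1$ on $S\times S'$. So both sides of a hole have measure at most $1$. Moreover, any two holes $(S,S')$ and $(T,T')$ satisfy
\begin{equation}\label{eq:meet}
S\cap T\ne\emptyset\quad\Longrightarrow\quad\mu(S'\cup T')\le1.
\end{equation}
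The \emph{deficit} of a hole $(S,S')$ is $2-\mu(S)-\mu(S')$. Call a hole \emph{big} if its deficit is less than $1/4$. Both sides of a big hole have measure greater than $3/4$.

We define numbers $0\le\ell_1\le\ell_2\le1/4$ and a set $U\subseteq[k]$. If there is no big hole, let $\ell_1=\ell_2=1/4$ and $U=\emptyset$. Otherwise, fix a hole $(S_1,S_1')$ of minimum deficit $\ell_1$. Let $\ell_2$ be the minimum deficit of a big hole $(T,T')$ with $T\cap S_1=\emptyset$, and let $\ell_2=1/4$ if there is none. Let $U$ be the union of the sets $T$ over all big holes $(T,T')$ with $T\cap S_1\ne\emptyset$. In both cases put
\[
w(y)=\begin{cases}1/(2-\ell_1)&\text{if }y\in U,\\ 1/(2-\ell_2)&\text{if }y\notin U.\end{cases}
\]

\begin{claim}\label{cl:w}
Every hole $(T,T')$ satisfies $\int_Tw\,d\mu+\int_{T'}w\,d\mu\le1$. Also, $\mu(U)\le1+\ell_1/2$.
\end{claim}

\begin{proof}
If the deficit of $(T,T')$ is at least $\ell_2$, the first assertion holds because $w\le1/(2-\ell_2)$. Otherwise, apply the definition of $\ell_2$ to the holes $(T,T')$ and $(T',T)$. It shows that both $T$ and $T'$ meet $S_1$, so both lie in $U$. The assertion follows since the deficit is at least $\ell_1$.

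For the second assertion, assume $U\ne\emptyset$. Each $y\in U$ lies in $T$ for some big hole $(T,T')$ with $T\cap S_1\neq\emptyset$. By \eqref{eq:meet},
\[
h_{S_1'}(y)\ge\mu(T'\cap S_1')\ge\mu(T')+\mu(S_1')-1\ge\mu(S_1')-\tfrac14\ge\tfrac23\mu(S_1').
\]
On the other hand, \eqref{eq:deg} gives $h(S_1',[k]\setminus S_1)\le\mu(S_1')(1-\mu(S_1))$. Hence $\mu(U\setminus S_1)\le\frac32(1-\mu(S_1))$, and so $\mu(U)\le1+\frac12(1-\mu(S_1))\le1+\ell_1/2$.
\end{proof}

\begin{claim}\label{cl:cut}
For all $X,Y\subseteq[k]$,
\[
\int_Yw(y)\bigl(\mu(X)-h_X(y)\bigr)\,d\mu(y)\ge\mu(X)+\mu(Y)-3.
\]
\end{claim}

\begin{proof}
Put $a=3-\mu(X)$, $b=3-\mu(Y)$ and
\[
D=h(X,Y)-(3-a-b+ab).
\]
Since $\mu(X)\mu(Y)-2(3-a-b)=3-a-b+ab$, the claim is equivalent to
\begin{equation}\label{eq:goal0}
D\le\int_Y(2w-1)\bigl(\mu(X)-h_X\bigr)\,d\mu.
\end{equation}
The right side is nonnegative. By \eqref{eq:deg}, $h(X,Y)\le\min\{3-a,3-b\}$, and so
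\begin{equation}\label{eq:trivial}
D\le\min\{b(1-a),\,a(1-b)\}.
\end{equation}
We may therefore assume that $a,b<1$. We have $\mu(X)-h_X\ge2-a$. Using $\mu(U)\le1+\ell_1/2$ and $\ell_1\le\ell_2$, we also have
\[
\int_Y(2w-1)\,d\mu\ge\frac{(1+\ell_1/2)\,\ell_1}{2-\ell_1}+\frac{(2-b-\ell_1/2)\,\ell_2}{2-\ell_2}\ge\frac{\ell_1+(2-b)\ell_2}{2}.
\]
The last step uses $\ell_1\le(2-b)\ell_2$. So \eqref{eq:goal0} will follow from
\begin{equation}\label{eq:goal}
D\le\tfrac12(2-a)\bigl(\ell_1+(2-b)\ell_2\bigr).
\end{equation}

\emph{Case 1: $\ell_2=1/4$.} For every real $t$ we have $(2-t)^2-8t(1-t)=(3t-2)^2\ge0$. Thus \eqref{eq:trivial} gives
\[
D\le\sqrt{a(1-a)\,b(1-b)}\le\tfrac18(2-a)(2-b),
\]
which implies \eqref{eq:goal}.

\emph{Case 2: $\ell_2<1/4$.} There is a hole $(S_2,S_2')$ of deficit $\ell_2$ with $S_1\cap S_2=\emptyset$. As $\mu(S_1\cup S_2)>1$, \eqref{eq:meet} shows that also $S_1'\cap S_2'=\emptyset$. For $i=1,2$, put $s_i=1-\mu(S_i)$ and $s_i'=1-\mu(S_i')$. Let $s=s_1+s_2$ and $s'=s_1'+s_2'$, so that $s+s'=\ell_1+\ell_2$.

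The rest of this case uses only the deficits of the two holes and the two disjointness conditions. So, after exchanging the sides of both holes if necessary, we may assume that $s'\le s$. We will show that
\begin{equation}\label{eq:two}
D\le(1-a)s+s'.
\end{equation}
This implies \eqref{eq:goal}, because $s'\le s$ gives $(1-a)s+s'\le\frac12(2-a)(s+s')$, and $2-b\ge1$.

Let $S_3=[k]\setminus(S_1\cup S_2)$ and $S_3'=[k]\setminus(S_1'\cup S_2')$. These sets have measures $1+s$ and $1+s'$. For $i\in[3]$, put $a_i=\mu(S_i'\setminus X)$ and $b_i=\mu(S_i\setminus Y)$, so that $\sum a_i=a$ and $\sum b_i=b$. If $i\in\{1,2\}$ and $x\in S_i'$, then $h_Y(x)\le1-b_i$ by \eqref{eq:deg}. Hence
\begin{equation}\label{eq:blocks}
h(X\cap S_i',Y)\le(1-s_i'-a_i)(1-b_i)\qquad(i=1,2).
\end{equation}

Suppose first that $b_3\le s$. Add the bound $h(X\cap S_3',Y)\le1+s'-a_3$ to \eqref{eq:blocks}. This gives
\[
h(X,Y)\le3-a-(b-b_3)+a_1b_1+a_2b_2+s'.
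\]
As $a_1b_1+a_2b_2\le a(b-b_3)$, we obtain $D\le(1-a)b_3+s'$, and \eqref{eq:two} follows.

Suppose next that $b_3>s$. For $i\in\{1,2\}$ and $y\in S_i$, we have $h_{S_3'}(y)\le s_i'$ by \eqref{eq:deg}. Since $\mu(Y\cap S_i)\le1-b_i$, this yields
\[
h(X\cap S_3',Y)\le(1+s'-a_3)(1+s-b_3)+s_1'(1-b_1)+s_2'(1-b_2).
\]
Adding \eqref{eq:blocks}, we get
\[
h(X,Y)\le3-a-b+\sum_{i=1}^3a_ib_i+s(1-a_3)+s'(1+s-b_3).
\]
Since $ab-\sum a_ib_i\ge(a-a_3)b_3$, it follows that
\begin{align*}
D&\le s(1-a_3)+s'(1+s-b_3)-(a-a_3)b_3\\
&=(1-a)s+s'-(b_3-s)(s'+a-a_3).
\end{align*}
So \eqref{eq:two} holds again.
\end{proof}

Apply Fact \ref{fact:flow} with $q=q'\equiv3/k$ and $c(x,y)=(3/k)^2w(y)(1-h(x,y))$. Its hypothesis is exactly Claim \ref{cl:cut}. Dividing the resulting matrix by $3/k$, we obtain a doubly stochastic matrix $P_0$ that vanishes on nonadjacent pairs and satisfies $P_0(x,S)\le(1-\eta)\int_Sw\,d\mu$ for all $x$ and $S$. By Claim \ref{cl:w}, we have $P_0(x,S)+P_0(x',S')\le1-\eta$ for every hole $(S,S')$.

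Finally, apply Lemma \ref{lem:couple} to two uniform distributions with $\rho=1/3$, and multiply the result by $k$. This gives a doubly stochastic matrix $P_1$ that vanishes on nonadjacent pairs and is at least $1/(3k)$ on adjacent pairs. The matrix $P=(1-\eta/4)P_0+(\eta/4)P_1$ satisfies $(i)$ and $(ii)$.
\end{proof}

\subsection{Random homomorphism lemma}
\begin{lemma}[Random homomorphism lemma]\label{lem:hom}
For $0<\eta<1/3$ and $C\in\mathbb N$ there are $c=c(\eta)>0$ and $K=K(C)$ such that the following holds. Let $R$ be a graph on $[k]$ with $\delta(R)\ge(2/3+\eta)k$, and let $F$ be a $K_4$-free subcubic graph with a $C$-layering. There is a random homomorphism $\phi:F\to R$ such that for every $u\in V(F)$:
\begin{enumerate}[$(i)$]
\item $\phi(u)$ is uniformly distributed on $[k]$;
\item if $I,Q\subseteq[k]$ and $|Q|\ge(2/3+\eta)k$, then $\Pb\bigl(\phi(u)\in I,\ \phi(N_F(u))\subseteq Q\bigr)\ge c|I|/k$;
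\item the restriction of $\phi$ to $N_F[u]$ is independent of its restriction to $N_F[v]$ for all but at most $K$ vertices $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be given by Lemma \ref{lem:key}, and put $\theta=\eta/12$. For all $x,x'\in[k]$, Lemma \ref{lem:couple} gives a distribution $\pi_{x,x'}$ on adjacent pairs, with marginals $P(x,\cdot)$ and $P(x',\cdot)$, such that
\begin{equation}\label{eq:pi}
\pi_{x,x'}(y,y')\ge\theta P(x,y)P(x',y')\qquad\text{for all }yy'\in E(R).
\end{equation}
We define $\phi$ layer by layer. Each component of each layer uses its own independent random seed.

By Brooks' theorem, each component of $F[A_0]$ has a proper $3$-colouring. Choose $x\in[k]$ uniformly, choose $(y,z)$ according to $\pi_{x,x}$, and map the three colour classes to $x$, $y$ and $z$. These three vertices form a triangle in $R$. Each is uniformly distributed, because $P$ is doubly stochastic. By \eqref{eq:pi}, every ordered triangle of $R$ is chosen with probability at least $\theta^3/k^3$.

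Now let $j\ge1$, and let the path $u_1\dots u_t$ be a component of $F[A_j]$. If $u_i$ has a neighbour in an earlier layer, let $\sigma(u_i)$ be the image of this unique neighbour. Otherwise choose $\sigma(u_i)\in[k]$ uniformly and independently. Condition on the earlier layers and on these values. Let $\phi(u_1),\dots,\phi(u_t)$ be the Markov chain in which $\phi(u_i)$ has distribution $P(\sigma(u_i),\cdot)$ and $(\phi(u_i),\phi(u_{i+1}))$ has distribution $\pi_{\sigma(u_i),\sigma(u_{i+1})}$. The chain exists because the marginals agree.

Each $\phi(u_i)$ is adjacent to $\sigma(u_i)$ and to the images of the neighbours of $u_i$ on the path. So $\phi$ is a homomorphism. By induction on $j$, each $\sigma(u_i)$ is uniformly distributed, and hence so is $\phi(u_i)$. This proves $(i)$.

The value $\phi(u)$ is determined by the seeds of components that lie within distance $C(C+1)$ of $u$. As $F$ is subcubic, this proves $(iii)$.

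For $(ii)$, fix $y_0\in[k]$. It suffices to show that with probability at least $c/k$ we have $\phi(u)=y_0$ and $\phi(N_F(u))\subseteq Q$. Note that $Q$ contains at least $k/3$ neighbours of any vertex of $R$, and at least $3\eta k$ common neighbours of any two vertices. The chain on a path can be revealed outwards from any starting vertex. By \eqref{eq:pi} and Lemma \ref{lem:key}$(i)$, we then have the following.
\begin{quote}
$(*)$ Given the values of $\sigma$ on the path and everything revealed before, each vertex of the path is mapped into $Q$ with probability at least $3\eta\theta^2$.
\end{quote}
Indeed, the starting vertex $v$ goes to each neighbour of $\sigma(v)$ with probability at least $\theta/k$. Any other vertex $v$ goes with probability at least $\theta^2/k$ to each common neighbour of $\sigma(v)$ and the image of the vertex preceding $v$.

Suppose that $u\in A_0$. At least $\eta k^2$ ordered triangles have $y_0$ in the position of the colour of $u$ and both other vertices in $Q$. One of them is chosen with probability at least $\eta\theta^3/k$. Suppose instead that $u\in A_j$ with $j\ge1$. With probability at least $1/3$, the vertex $\sigma(u)$ lies in $Q\cap N_R(y_0)$. Given this, reveal the path of $u$ starting at $u$. Then $\phi(u)=y_0$ with probability at least $\theta/k$.

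In both cases, with probability at least $\eta\theta^3/k$ we have $\phi(u)=y_0$, and every neighbour of $u$ revealed so far is mapped into $Q$. At most three neighbours remain, and $(*)$ applies to each of them when it is revealed. So $(ii)$ holds with $c=\eta\theta^3(3\eta\theta^2)^3$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
This section proves the case $r=0$, stated below. Appendix \ref{app} deduces Theorem \ref{thm:main} from it.

\begin{theorem}\label{thm:K4free}
For every $\eta>0$ there is $n_0$ such that for $n\ge n_0$, every $n$-vertex graph $G$ with $\delta(G)\ge(2/3+\eta)n$ contains every $K_4$-free subcubic graph $F$ on $n$ vertices.
\end{theorem}

We may assume that $\eta$ is small. Choose constants with
\[
1/n\ll1/k_1\ll\varepsilon\ll\zeta\ll\gamma\ll d\ll\eta,
\]
where $k_1$ is given by Lemma \ref{lem:reg}. Let $c=c(\eta/2)$ be given by Lemma \ref{lem:hom}, and put
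\[
\beta=d/2,\qquad\kappa=\beta^3\zeta/2,\qquad p=(\beta^3\eta/8)^4,\qquad\xi=pc\eta\gamma/4.
\]
Since $\xi$ depends only on $\gamma$, $d$ and $\eta$, we may assume that $6\zeta<\xi$.

\subsection*{Step 1}
Apply Lemma \ref{lem:reg} to $G$. We obtain $G'$, clusters $V_1,\dots,V_k$ of size $m$, and a graph $R$ with $\delta(R)\ge(2/3+\eta/2)k$. Apply Lemma \ref{lem:peel} to $F$ to obtain $Z_0$. Choose greedily a set $U\subseteq V(F)\setminus N_F[Z_0]$ of $\gamma n$ vertices with pairwise distance at least four in $F$.

\begin{claim}\label{cl:phi}
There is a homomorphism $\phi:F-Z_0\to R$ with the following properties.
\begin{enumerate}[$(a)$]
\item $|\phi^{-1}(i)|\le(1+3\varepsilon)m$ and $|\phi^{-1}(i)\cap N_F[U]|\le6\gamma m$ for every $i\in[k]$.
\item If $I,Q\subseteq[k]$, $|I|\ge\eta k$ and $|Q|\ge(2/3+\eta/2)k$, then at least $c\eta\gamma n/2$ vertices $u\in U$ satisfy $\phi(u)\in I$ and $\phi(N_F(u))\subseteq Q$.
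\end{enumerate}
\end{claim}

\begin{proof}
Take the random homomorphism given by Lemma \ref{lem:hom}. The two quantities in $(a)$ have expectations at most $n/k$ and $4\gamma n/k$, where $n/k\le m/(1-\varepsilon)$. The quantity in $(b)$ has expectation at least $c\eta\gamma n$. By Lemma \ref{lem:hom}$(iii)$ and Fact \ref{fact:prob}$(i)$, each required inequality fails with probability $O(1/n)$. There are at most $2k+4^k$ inequalities, so all of them hold with positive probability.
\end{proof}

Fix such a $\phi$. From each $\phi^{-1}(i)$ discard at most $2\zeta m$ vertices, none of them in $N_F[U]$, so that at most $(1-\zeta)m$ remain. Let $F'$ be the subgraph of $F$ induced by the remaining vertices. It contains $N_F[U]$ and misses at most $3\zeta n$ vertices of $F$. From now on we regard $\phi$ as defined on $F'$ only.

\subsection*{Step 2}
We treat the vertices of $F'$ one at a time. The sets $N_F[u]$ with $u\in U$ come first, one set after another, and the other vertices follow in any order. Each vertex $x$ is either \emph{embedded} at some $\psi(x)\in V_{\phi(x)}$ or \emph{skipped}. For an untreated vertex $x$, let $B(x)$ be the current set of vertices of $V_{\phi(x)}$ that are adjacent in $G'$ to the images of all embedded neighbours of $x$.

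At the turn of $x$, call $v\in B(x)$ \emph{admissible} if $v$ is unused and, for every untreated neighbour $y$ of $x$, it has at least $\beta|B(y)|$ neighbours in $B(y)$ in $G'$. If there are at least $\kappa m$ admissible vertices, choose $\psi(x)$ uniformly among them. Otherwise skip $x$.

This rule keeps $|B(y)|\ge\beta^3m\ge\varepsilon m$ for all untreated $y$. So by Fact \ref{fact:typical}, all but at most $3\varepsilon m$ unused vertices of $B(x)$ are admissible.

\begin{claim}\label{cl:skip}
With probability $1-o(1)$, at most $3\zeta n$ vertices are skipped.
\end{claim}

\begin{proof}
Fix $i\in[k]$ and $W\subseteq V_i$ with $|W|=\lceil\zeta m\rceil$. Call an embedded vertex $y$ \emph{$W$-bad} if, at its turn, it has an untreated neighbour $x\in\phi^{-1}(i)$ such that $|B(x)\cap W|\ge\varepsilon m$ and $\psi(y)$ has fewer than $\beta|B(x)\cap W|$ neighbours in $B(x)\cap W$ in $G'$. By Fact \ref{fact:typical}, this has probability at most $3\varepsilon/\kappa$, whatever happened earlier. At most $3m$ vertices have a neighbour in $\phi^{-1}(i)$. By Fact \ref{fact:prob}$(iii)$, the probability that at least $\zeta m$ vertices are $W$-bad is at most
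\[
2^{3m}(3\varepsilon/\kappa)^{\zeta m}\le4^{-m}.
\]
There are at most $k2^m$ choices of $(i,W)$. So with probability $1-o(1)$, every choice has fewer than $\zeta m$ bad vertices. Assume that this holds.

For each $i$, choose $W$ among the vertices of $V_i$ that are never used. This is possible since $|\phi^{-1}(i)|\le(1-\zeta)m$. If $x\in\phi^{-1}(i)$ has no $W$-bad neighbour, then at its turn $|B(x)\cap W|\ge\beta^3\zeta m=2\kappa m$. At least $\kappa m$ of these vertices are admissible, so $x$ is embedded. Hence at most $3\zeta m$ vertices of $\phi^{-1}(i)$ are skipped.
\end{proof}

Let $v,v_1,v_2,v_3$ be vertices of $G$, not necessarily distinct, and put $J=N_G(v_1)\cap N_G(v_2)\cap N_G(v_3)$. Call $u\in U$ an \emph{absorber} for $(v,v_1,v_2,v_3)$ if all of $N_F[u]$ is embedded, $\psi(u)\in J$, and $\psi(N_F(u))\subseteq N_G(v)$.

\begin{claim}\label{cl:abs}
With probability $1-o(1)$, every quadruple has at least $\xi n$ absorbers.
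\end{claim}

\begin{proof}
Fix a quadruple. The degree condition gives $|J|\ge3\eta n$. Put
\[
I=\{i:|J\cap V_i|\ge\eta m/4\},\qquad Q=\{i:|N_G(v)\cap V_i|\ge\eta m/4\}.
\]
Then $|I|\ge\eta k$ and $|Q|\ge(2/3+\eta/2)k$. Let $u$ be one of the vertices counted in Claim \ref{cl:phi}$(b)$. Define \emph{targets} $T(u)=J\cap V_{\phi(u)}$ and $T(x)=N_G(v)\cap V_{\phi(x)}$ for $x\in N_F(u)$. Each target has size at least $\eta m/4$.

When we begin to treat $N_F[u]$, none of its vertices has an embedded neighbour, by the choice of $U$. At the turn of $x\in N_F[u]$, call an admissible vertex of $B(x)\cap T(x)$ \emph{good} if, for every untreated neighbour $y\in N_F[u]$ of $x$, it has at least $\beta|B(y)\cap T(y)|$ neighbours in $B(y)\cap T(y)$ in $G'$. As long as all choices in $N_F[u]$ have been good, the sets $B(y)\cap T(y)$ have size at least $\beta^3\eta m/4$. By Claim \ref{cl:phi}$(a)$, at most $6\gamma m$ vertices of any cluster have been used so far. So by Fact \ref{fact:typical} the number of good vertices is at least
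\[
\beta^3\eta m/4-6\gamma m-6\varepsilon m\ge\beta^3\eta m/8\ge\kappa m.
\]
Thus $x$ is not skipped, and its image is good with probability at least $\beta^3\eta/8$.

It follows that $u$ becomes an absorber with probability at least $p$, whatever happened before $N_F[u]$ was treated. By Fact \ref{fact:prob}$(ii)$, the quadruple has at least $\xi n$ absorbers with probability $1-e^{-\Omega(n)}$. A union bound over the $n^4$ quadruples proves the claim.
\end{proof}

\subsection*{Step 3}
Fix an outcome satisfying Claims \ref{cl:skip} and \ref{cl:abs}. Absorbers always refer to this outcome. We have an embedding $\psi$ of $F-Z$ into $G$, where $|Z|\le6\zeta n<\xi n$. Exactly $|Z|$ vertices of $G$ are unused.

Insert the vertices of $Z$ one at a time. For $z\in Z$, choose an unused vertex $v$, and choose $v_1,v_2,v_3$ to include the current images of all embedded neighbours of $z$. Let $u$ be an absorber for $(v,v_1,v_2,v_3)$ that was not chosen at an earlier insertion. Map $z$ to $\psi(u)$, and move $u$ to $v$.

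Only chosen absorbers are ever moved, and $U$ is independent in $F$. So before this switch, $u$ and its neighbours still have their images from Step 2. Also, $z$ is not adjacent to $u$, since $N_F[u]\cap Z=\emptyset$. The definition of an absorber now shows that the switch preserves all edges at $u$ and $z$. After $|Z|$ insertions we have an embedding of $F$ into $G$. This proves Theorem \ref{thm:K4free}.\qed

\section{Concluding remarks}\label{sec:concl}
\begin{itemize}
\item We expect the same formula to hold for every maximum degree.

\begin{conjecture}\label{conj:general}
Let $\Delta\ge3$ and $\eta>0$, and let $n$ be sufficiently large. Let $F$ be an $n$-vertex graph with maximum degree at most $\Delta$ and with $r$ copies of $K_{\Delta+1}$. Then every $n$-vertex graph with minimum degree at least $\frac{(\Delta-1)n+r}{\Delta}+\eta n$ contains $F$.
\end{conjecture}

The construction in Proposition \ref{prop:extremal}, with cliques of orders $\Delta+1$ and $\Delta$, shows that this would be asymptotically tight. We have proved only the case $\Delta=3$. For larger $\Delta$, a vertex of a peeled path can have $\Delta-2$ earlier neighbours, and our argument gives no control over the joint distribution of their images.

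\item Theorem \ref{thm:main} is asymptotic, while Conjecture \ref{conj:EZ} and Theorem \ref{thm:CSS} are exact.

\begin{question}
Can the term $\eta n$ in Theorem \ref{thm:main} be replaced by an absolute constant?
\end{question}
\end{itemize}

\appendix
\section{Appendix}\label{app}
We deduce Theorem \ref{thm:main} from Theorem \ref{thm:K4free}. Assume that $\eta<1/12$ and that $n$ is large. Put $n'=n-4r$, and let $F_0$ be the $K_4$-free graph on $n'$ vertices obtained from $F$ by deleting its copies of $K_4$.

\medskip
\emph{Case 1: $n'<3\eta n$.} Here
\[
\delta(G)\ge\frac{3n}4-\frac{n'}{12}+\eta n\ge\frac{3n}4+\frac{n'}4.
\]
Any three vertices of $G$ have at least $n/4>n'$ common neighbours, so $F_0$ can be embedded greedily. The unused vertices induce a graph of order $n-n'=4r$ and minimum degree at least $\frac34(n-n')$. By the Hajnal--Szemer\'edi theorem, this graph can be partitioned into $r$ copies of $K_4$.

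\medskip
\emph{Case 2: $n'\ge3\eta n$.} We remove copies of $K_4$ one at a time while controlling all non-neighbourhoods. For $W\subseteq V(G)$ and $x\in V(G)$, let $g_W(x)=|W\setminus N_G(x)|$. Put $p=\lceil n^{1/4}\rceil$ and
\[
B_t=\frac{n-r}{3}-\frac{\eta n}{4}-t+\frac{t}{\sqrt n}\qquad(0\le t\le r).
\]
We have
\begin{equation}\label{eq:B}
3B_t<n-4t\le4B_t.
\end{equation}
The first inequality uses $t\le r$, and the second uses $n'\ge3\eta n$. In particular, $B_t\ge3\eta n/4$.

We show by induction on $t\le r$ that $G$ has $t$ disjoint copies of $K_4$ such that the set $W_t$ of uncovered vertices satisfies
\begin{equation}\label{eq:inv}
\sum_{x\in V(G)}g_{W_t}(x)^p\le B_t^{\,p}.
\end{equation}
For $t=0$ this holds because $g_{W_0}\le(n-r)/3-\eta n$ and $n^{1/p}=1+o(1)$.

Suppose that \eqref{eq:inv} holds for some $t<r$. Write $W=W_t$, $g=g_W$ and $B=B_t$, and let $\Sigma$ be the left side of \eqref{eq:inv}. Note that $g(x)\le B$ for all $x$. Give each $y\in W$ the weight
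\[
\omega(y)=\sum_{x\in V(G)\setminus N_G(y)}g(x)^{p-1}.
\]
The weights sum to $\Sigma$. List $W$ as $y_1,y_2,\dots$ in order of non-increasing weight, and put $f(s)=\omega(y_{\lfloor s\rfloor+1})$ for $0\le s<|W|$.

Choose four vertices in turn, each time taking the first vertex of the list that is adjacent to all those already chosen. Each chosen vertex rules out at most $B$ vertices, itself included. Since $3B<|W|$, we obtain a copy $K$ of $K_4$ whose $j$th vertex has weight at least $f((j-1)B)$. Since $|W|\le4B$ and $f$ is non-increasing,
\[
\sum_{y\in K}\omega(y)\ge\sum_{j=1}^4f((j-1)B)\ge\frac1B\int_0^{|W|}f(s)\,ds=\frac\Sigma B.
\]

Let $W_{t+1}=W\setminus K$ and $e(x)=|K\setminus N_G(x)|$. Then $g_{W_{t+1}}=g-e$, $0\le e\le4$, and $\sum_xg(x)^{p-1}e(x)=\sum_{y\in K}\omega(y)$. Taylor's theorem gives $(g-e)^p\le g^p-pg^{p-1}e+8p^2g^{p-2}$. H\"older's inequality gives $\sum_xg(x)^{p-2}\le n^{2/p}B^{p-2}\le2B^{p-2}$. Therefore
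\begin{align*}
\sum_xg_{W_{t+1}}(x)^p&\le(1-p/B)\Sigma+16p^2B^{p-2}\\
&\le B^p-p\bigl(1-n^{-1/2}\bigr)B^{p-1}\\
&\le\bigl(B-1+n^{-1/2}\bigr)^p=B_{t+1}^{\,p}.
\end{align*}
The second inequality uses $\Sigma\le B^p$ and $B\ge16p\sqrt n$, and the third is Bernoulli's inequality. This completes the induction.

The graph $G[W_r]$ has $n'$ vertices, and by \eqref{eq:inv} its minimum degree is at least
\[
n'-B_r\ge\frac{2n'}3+\frac{\eta n}5\ge\Bigl(\frac23+\frac\eta5\Bigr)n'.
\]
Since $n'\ge3\eta n$ is large, Theorem \ref{thm:K4free} embeds $F_0$ into $G[W_r]$. Together with the $r$ removed copies of $K_4$, this gives a copy of $F$ in $G$.\qed

\begin{thebibliography}{99}
\bibitem{Ab1} S. Abbasi, \emph{The solution of the El-Zahar problem}, PhD thesis, Rutgers University, 1998.
\bibitem{Ab2} S. Abbasi, How tight is the Bollob\'as--Koml\'os conjecture?, \emph{Graphs Combin.} 16 (2000), 129--137.
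\bibitem{AB} M. Aigner and S. Brandt, Embedding arbitrary graphs of maximum degree two, \emph{J. London Math. Soc.} 48 (1993), 39--51.
\bibitem{BE} B. Bollob\'as and S. E. Eldridge, Packings of graphs and applications to computational complexity, \emph{J. Combin. Theory Ser. B} 25 (1978), 105--124.
\bibitem{BMPP} J. B\"ottcher, R. Montgomery, O. Parczyk and Y. Person, Embedding spanning bounded degree graphs in randomly perturbed graphs, \emph{Mathematika} 66 (2020), 422--447.
\bibitem{BST} J. B\"ottcher, M. Schacht and A. Taraz, Proof of the bandwidth conjecture of Bollob\'as and Koml\'os, \emph{Math. Ann.} 343 (2009), 175--205.
\bibitem{Br} R. L. Brooks, On colouring the nodes of a network, \emph{Proc. Cambridge Philos. Soc.} 37 (1941), 194--197.
\bibitem{Cat} P. A. Catlin, \emph{Embedding subgraphs and coloring graphs under extremal degree conditions}, PhD thesis, Ohio State University, 1976.
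\bibitem{CRWZ} Y. Cheng, M. Rao, G. Wang and Y. Zhao, An El-Zahar type theorem in $3$-graphs under codegree condition, arXiv:2409.20535.
\bibitem{CH} K. Corr\'adi and A. Hajnal, On the maximal number of independent circuits in a graph, \emph{Acta Math. Acad. Sci. Hungar.} 14 (1963), 423--439.
\bibitem{Cs} B. Csaba, On the Bollob\'as--Eldridge conjecture for bipartite graphs, \emph{Combin. Probab. Comput.} 16 (2007), 661--691.
\bibitem{CSS} B. Csaba, A. Shokoufandeh and E. Szemer\'edi, Proof of a conjecture of Bollob\'as and Eldridge for graphs of maximum degree three, \emph{Combinatorica} 23 (2003), 35--72.
\bibitem{CK} B. Cuckler and J. Kahn, Hamiltonian cycles in Dirac graphs, \emph{Combinatorica} 29 (2009), 299--326.
\bibitem{Dirac} G. A. Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc.} 2 (1952), 69--81.
\bibitem{EZ} M. H. El-Zahar, On circuits in graphs, \emph{Discrete Math.} 50 (1984), 227--230.
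\bibitem{HS} A. Hajnal and E. Szemer\'edi, Proof of a conjecture of P. Erd\H{o}s, in \emph{Combinatorial Theory and its Applications II}, North-Holland, 1970, 601--623.
\bibitem{KL} Kim and Liu, preprint on the Bollob\'as--Eldridge--Catlin conjecture; cited as reported in the introductions of arXiv:2612.29071 and arXiv:2612.33206.
\bibitem{KSS} J. Koml\'os, G. N. S\'ark\"ozy and E. Szemer\'edi, Blow-up lemma, \emph{Combinatorica} 17 (1997), 109--123.
\bibitem{KS} J. Koml\'os and M. Simonovits, Szemer\'edi's regularity lemma and its applications in graph theory, in \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, Vol. 2, J\'anos Bolyai Math. Soc., 1996, 295--352.
\bibitem{LY} J. Lin and H. Yang, Packing sufficiently large graphs with one bounded maximum degree, arXiv:2612.05794.
\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, A Dirac-type theorem for $3$-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006), 229--251.
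\end{thebibliography}

\end{document}
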